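\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ou}{{\rm out}}
\newcommand{\ini}{{\rm in}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cX}{{\cal X}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Cy}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\large\bf Stability of heteroclinic cycles between chaotic sets:\\
a criterion from natural Lyapunov exponents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This article deals with robust heteroclinic cycles whose nodes are chaotic sets. Since the 1990s their stability has been predicted from the criteria for cycles between equilibria, with eigenvalues replaced by Lyapunov exponents of the natural measures. We prove this rule, in any dimension, for almost every smooth vector field with invariant coordinate hyperplanes, when the nodes are hyperbolic attractors in their invariant subspaces. No skew-product structure, linearisation or transversality is assumed. We also obtain the statistics and the rate of slowing down of attracted trajectories. An example shows that the rule can fail for exceptional vector fields.
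\end{abstract}

\section{Introduction}

In this article we obtain stability conditions for robust heteroclinic cycles between chaotic sets. They hold in any dimension and have the same form as the conditions for cycles between equilibria.

For equilibria the theory is well developed. Krupa and Melbourne \cite{KM} gave conditions in terms of products of eigenvalues. For cycles of type Z \cite{P} and their generalisations \cite{GC,CR}, stability is read from transition matrices. Podvigina, Castro and Labouriau \cite{PCL} showed, for a network in $\R^6$, how much harder the problem is outside these classes. They asked for further classes in which stability conditions can be derived, and left aside nodes with complex dynamics.

Cycles with chaotic nodes were found by Dellnitz et al.\ \cite{D}, who called the phenomenon {\em cycling chaos}. A chaotic node carries infinitely many invariant measures, each with its own normal Lyapunov exponents. Conditions that are uniform over the node, as in \cite{AF,GH}, therefore leave an open set of systems undecided. The rule used in practice is to keep only the natural, or SRB, measure. Ashwin \cite{A} studied attraction in these terms for skew products. Ashwin and Rucklidge \cite{AR} used the rule to locate the loss of stability in a model of magnetoconvection, in agreement with simulations. Further models, and the way their connections affect the statistics, are studied in \cite{AFRS,ARS}. Analogous criteria are theorems for stochastic equations \cite{HNS,BRY}, where noise renews the randomness at every node. We know of no earlier proof for deterministic systems without a skew-product structure.

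The obstacle is the following. The natural measure of a node describes Lebesgue almost every point near it. Trajectories that follow the cycle, however, arrive exponentially close to the unstable set of the previous node. This set usually has measure zero. It may be tangent to the stable foliation of the next node, and its leaves may have smaller dimension than the unstable leaves there. Moreover, infinitely many visits have to be controlled, and each of them determines the length of the next.

We proceed in four steps:
\begin{itemize}
\item[(a)] show that the entry points giving an atypical visit to a node have exponentially small measure;
\item[(b)] show that a visit stretches most of a short curve into smooth curves of almost unit size;
\item[(c)] show that almost every global map sends {\em all} of these curves mostly to typical entry points;
\item[(d)] iterate, and compare the result with the transition matrices.
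\end{itemize}
Step (a) adapts classical large deviation estimates \cite{BR,Y}. Step (b) uses Yomdin's reparametrisation method \cite{Yo}, in a form close to Burguet's \cite{B}. Step (c) is the main new point. Global maps in a suitable finite-parameter family act almost independently on any $K$ separated points. A $K$-th moment estimate is then strong enough to cover every curve that can leave a node, so we never need to know how the actual curves depend on the parameters. The counting idea comes from the construction of randomness extractors \cite{TV}.

Our main result, Theorem~\ref{main}, says that for almost every vector field the transition matrices of natural exponents determine whether most nearby points are attracted. Transverse exponents may have either sign, so cycles inside networks are included. If they are negative, the spectral radius $\rho$ of one matrix decides. The cycle is essentially asymptotically stable when $\rho>1$ and almost completely unstable when $\rho<1$. In the stable case, residence times grow by the factor $\rho$ at each turn. The nodes are assumed uniformly hyperbolic, so the examples with Lorenz or R\"ossler nodes are not covered.

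Section~\ref{back} gives the background and Section~\ref{res} the results. These are proved in Section~\ref{ret}, with three lemmas deferred to Appendix~\ref{app}. Section~\ref{case} contains an example showing that ``almost every'' cannot be replaced by ``every''.

\section{Background}\label{back}

We consider vector fields $F$ of the form
\begin{equation}\label{sys}
\dot u=f_0(u,x),\qquad \dot x_i=x_if_i(u,x),\quad i=1,\dots,k,
\end{equation}
where $u\in\R^p$, $x\in\R^k$ and $d=p+k$. The flow is $\Phi_t$. By $\cX$ we denote either the space of all $C^\infty$ tuples $(f_0,\dots,f_k)$, or the subspace of those that are even in each $x_i$. The topology is that of $C^\infty$ convergence on compact sets. The first choice gives the systems of population dynamics, the second the ${\bf Z}_2^k$-equivariant systems. We work in the invariant orthant $x\ge0$, whose faces are
$$Q(S)=\{(u,x):\ x_i>0\hbox{ for }i\in S,\ x_i=0\hbox{ for }i\notin S\}.$$

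The {\em depth} of the $i$-th coordinate is $w_i=-\ln x_i$. Only a compact region matters below, so in estimates we may cut off the $f_i$ outside it. Then $F$ and all its derivatives are bounded in the {\em logarithmic coordinates} $(u,w)$. Unless stated otherwise, derivatives, tangent vectors and measures refer to these coordinates. Distances to invariant sets and Lipschitz constants refer to the original ones.

A {\em chaotic hyperbolic attractor} $\Lambda$ is a compact, transitive, asymptotically stable invariant set without equilibria, with a hyperbolic splitting $E^s\oplus\R F\oplus E^u$ in which $E^u\ne0$. Let $J=\frac{d}{dt}\big|_{t=0}\ln\det(D\Phi_t|E^u)$. We use the following facts from \cite{BR}. The entropy $h(\nu)$ is upper semicontinuous on the invariant probability measures $\nu$ on $\Lambda$. It satisfies $h(\nu)\le\int J\,d\nu$, with equality for exactly one measure $\mu$. This {\em natural measure} gives the time averages of Lebesgue almost every point of the basin.

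The $\delta$-basin $\cB_\delta(X)$ of a compact invariant set $X$ consists of the points whose forward trajectories stay within distance $\delta$ of $X$ and converge to $X$.

\begin{definition}[see \cite{P,PCL}]
The set $X$ is {\em fragmentarily asymptotically stable (f.a.s.)} if all its $\delta$-basins have positive measure. Otherwise it is {\em completely unstable}.
\end{definition}

\begin{definition}\label{ae}
A subset of $\cX$ is {\em negligible} if it is universally measurable and meets every translate of some finite-dimensional subspace in a Lebesgue null set. A property holds for {\em almost every} $F$ if it holds outside a countable union of negligible sets.
\end{definition}

Such a property is prevalent in the sense of \cite{C,HSY}. In particular, it holds on a dense set.

\section{Stability results}\label{res}

\subsection{Description}

Let $m\ge2$, and take the index $j$ modulo $m$. Consider sets $S_j\subset\{1,\dots,k\}$ and indices $e_j\notin S_j$ with $S_{j+1}\subset S_j\cup\{e_j\}$. At the $j$-th node we call $e_j$ {\em expanding}, the elements of $(S_{j-1}\cup\{e_{j-1}\})\setminus S_j$ {\em contracting}, and the other indices outside $S_j$ {\em transverse}.

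\begin{definition}
A {\em chaotic cycle} is a set $X=\bigcup_j(\Lambda_j\cup\kappa_j)$ such that:
\begin{itemize}
\item[(H1)] the $\Lambda_j$ are pairwise disjoint, and $\Lambda_j$ is a chaotic hyperbolic attractor of the flow on $Q(S_j)$;
\item[(H2)] every invariant probability measure $\nu$ on $\Lambda_j$ satisfies $\int f_{e_j}d\nu>0$, and $\int f_i\,d\nu<0$ for contracting $i$;
\item[(H3)] $\kappa_j$ is the union of all trajectories in $Q(S_j\cup\{e_j\})$ that tend to $\Lambda_j$ as $t\to-\infty$, and these tend to $\Lambda_{j+1}$ as $t\to+\infty$.
\end{itemize}
\end{definition}

Nothing is required of the transverse directions. The dimensions of the faces and of the unstable bundles may vary with $j$. We write $\mu_j$ for the natural measure of $\Lambda_j$, and $I_j$ for the complement of $S_j\cup\{e_j\}$. Thus $I_j$ lists the coordinates that vanish on $\kappa_j$, and $e_{j+1}\in I_j$.

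Near $\Lambda_j$ put $y=(u,(w_i)_{i\in S_j})$. For an expanding or contracting index $i$ and a large $N$, define
$$\zeta_i=w_i-\int_0^N(1-t/N)f_i(\Phi_ty)\,dt,$$
using the flow on $Q(S_j)$. For transverse $i$ put $\zeta_i=w_i$. In the limit at $\Lambda_j$ we have $\dot\zeta_i=-N^{-1}\int_0^Nf_i(\Phi_ty)\,dt$ for the first two kinds of index. By (H2), near $\Lambda_j$ the function $\zeta_{e_j}$ decreases and the contracting $\zeta_i$ increase, at rates bounded away from zero.

Let $U_j$ be a small compact neighbourhood of $\Lambda_j$ in $Q(S_j)$, on whose boundary $F$ points strictly inwards. For large $H$ define the box
$$B_j=\{y\in U_j,\ H\le\zeta_i\le\infty\hbox{ for all }i\notin S_j\}.$$
We take the boxes so small that the properties above still hold when $H$ is replaced by $H-2$. We also require the enlarged boxes to be disjoint, and the $j$-th one to meet $X$ only in $\kappa_{j-1}\cup\Lambda_j\cup\kappa_j$.

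Let $D_j$ be the set of points of $Q(S_j\cup\{e_j\})$ with $\zeta_{e_j}=H$ whose backward trajectories stay in $B_j$. It is compact, and $\kappa_j$ is the union of the trajectories through it. Hence $X$ is compact. The cycle persists under small perturbations in $\cX$, because hyperbolic attractors persist, $D_j$ varies upper semicontinuously, and $\Lambda_{j+1}$ is an attractor in the closure of $Q(S_j\cup\{e_j\})$.

On $\{\zeta_{e_j}=H\}$ we use the coordinates $(y,(w_i)_{i\in I_j})$, and identify $D_j$ with its $y$-projection. Let $O$ be a small open neighbourhood of $D_0$. The {\em cell} at $w\in\R^{I_0}$ is $O\times(w+[0,1]^{I_0})$, and $b_\delta(w)$ denotes the proportion of this cell that lies in $\cB_\delta(X)$. The {\em $\varepsilon$-collar} is the set $\{y\in O,\ 0<x_i<\varepsilon\hbox{ for }i\in I_0\}$, with Lebesgue measure in $y$ and $x$.

\begin{definition}\label{eas}
The cycle is {\em essentially asymptotically stable (e.a.s.)} along $\kappa_0$ if, for every $\delta>0$ and every sufficiently small $O$, the proportion of the $\varepsilon$-collar lying in $\cB_\delta(X)$ tends to $1$ as $\varepsilon\to0$. It is {\em almost completely unstable} along $\kappa_0$ if the upper limit of this proportion as $\varepsilon\to0$ tends to $0$ with $\delta$.
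\end{definition}

These are the notions of \cite{KM,PCL}, with collars in place of metric neighbourhoods of $X$. Only the directions normal to the invariant face shrink. For equilibria this corresponds to the usual omission of the radial directions.

\subsection{Stability of the cycles}

The {\em natural exponents} are $\lambda_{ji}=\int f_i\,d\mu_j$, for $i\notin S_j$. Define the transition matrices $M_j:\R^{I_{j-1}}\to\R^{I_j}$ by
\begin{equation}\label{trans}
(M_jw)_i=w_i-\frac{\lambda_{ji}}{\lambda_{je_j}}\,w_{e_j},\qquad i\in I_j,
\end{equation}
where $w_i=0$ on the right if $i$ is contracting. These are the matrices of a cycle between equilibria with eigenvalues $\lambda_{ji}$. Put
$$M=M_m\cdots M_1,\qquad w^{(n)}=M_n\cdots M_1w,\qquad \cE=\{e_1,\dots,e_m\}.$$
The components with index in $\cE$ evolve independently of the others. Let $\hat M$ be the corresponding diagonal block of $M$, and $\rho$ its spectral radius. The other diagonal block is an identity matrix. It corresponds to directions transverse at every node.

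A positive vector $w$ is called {\em admissible} if two conditions hold. First, $\rho>0$ is a simple eigenvalue of $\hat M$ and the only one of that modulus. Second, for some $a>0$ and all $n\ge0$,
$$w_i^{(n)}\ge a\rho^{n/m}\quad(i\in I_n),\qquad w_i^{(n)}\ge a\quad(i\in I_n\setminus\cE).$$

In what follows, $F$ ranges over an open subset of $\cX$ on which a chaotic cycle $X$ is continued.

\begin{theorem}\label{main}
For almost every $F$ the following holds. Let $w\in\R^{I_0}$ be a positive vector of one of the three kinds below. Then there are an open cone $\cW\ni w$ and constants $\sigma,C>0$ such that, for every small $\delta$, every sufficiently small $O$, and $w'\in\cW$:
\begin{itemize}
\item[(i)] if $w$ is admissible and $\rho>1$, then $b_\delta(w')\ge1-e^{-\sigma|w'|}$ for large $|w'|$;
\item[(ii)] if $w$ is admissible and $\rho<1$, then $\limsup_{|w'|\to\infty}b_\delta(w')\le C\delta^\sigma$;
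\item[(iii)] if, for some $n$, the vectors $w^{(l)}$ with $l<n$ are positive and $w^{(n)}$ has a negative component, then $b_\delta(w')\le e^{-\sigma|w'|}$ for large $|w'|$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
The three cases are exhaustive away from resonances. Suppose that the dominant eigenvalue of $\hat M$ is simple, or a simple conjugate pair, and that $\rho\ne0,1$. Suppose also that the associated eigenvector of $M$ and its images have no zero component. Then, outside countably many hyperplanes, $w$ has a non-zero dominant part and no $w_i^{(n)}$ vanishes. When $\rho<1$, neither do the limits of the components outside $\cE$. If such a $w$ is not of kind (iii), all $w^{(n)}$ are positive. This forces the dominant eigenvalue to be positive and $w$ to be admissible.
\end{remark}

\begin{Cy}\label{cor}
For almost every $F$:
\begin{itemize}
\item[(i)] Suppose that all transverse natural exponents are negative. If $\rho>1$, then $X$ is e.a.s.\ along every connection, and the part of the $\varepsilon$-collar outside the basin has relative measure $O(\varepsilon^\sigma)$ for some $\sigma>0$. If $\rho<1$, then $X$ is almost completely unstable along every connection.
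\item[(ii)] Suppose that $M$ has a simple, strictly dominant eigenvalue greater than $1$, with an eigenvector $v$ such that $v,v^{(1)},\dots,v^{(m-1)}$ are positive. Then $X$ is f.a.s., whatever the signs of the transverse exponents.
\end{itemize}
\end{Cy}

\proof
(i) The $M_j$ are non-negative. The $i$-th basis vector, for $i\in I_0\cap\cE$, is unchanged until the first node with $e_j=i$, and is positive from then on. So $\hat M$ has positive entries, and by the Perron--Frobenius theorem $w=(1,\dots,1)$ is admissible. In the collar, the variables $w_i-\ln(1/\varepsilon)$ are independent and exponentially distributed. Apart from a proportion bounded by a power of $\varepsilon$, the collar is therefore a union of cells at points of $\cW$. On each cell its density varies by a bounded factor. Apply Theorem~\ref{main}. The value of $\rho$ does not depend on the starting connection.

(ii) The vector $v$ is admissible, so Theorem~\ref{main}(i) applies.
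\qed

When each node has one contracting direction $c_j$ and no transverse ones, we obtain the familiar product
$$\rho=\prod_{j=1}^m\frac{-\int f_{c_j}\,d\mu_j}{\int f_{e_j}\,d\mu_j}.$$

\begin{theorem}\label{stat}
In Theorem~\ref{main}(i), all points of the cell apart from a proportion $e^{-\sigma|w'|}$ also have the following properties. The distribution of the trajectory over its $n$-th visit to a node tends to $\mu_j$, as $n\to\infty$ with $n\equiv j \pmod m$. The durations $t_n$ of the visits satisfy $t_{n+m}/t_n\to\rho$.
\end{theorem}

It follows that time averages along these trajectories do not converge. The empirical measures accumulate on a polygon spanned by convex combinations of the $\mu_j$, as in Gaunersdorfer's description of cycles between equilibria \cite{G}.

\section{Return maps and proofs of the theorems}\label{ret}

The statements are local in $F$, so we work in a small neighbourhood $\cU_0$ of a given vector field. The letter $C$ denotes constants that do not depend on the large parameter $T$ or on the curve under consideration. Curves are parametrised by $[0,1]$, and $\|\cdot\|$ is the supremum norm. To {\em rescale} a curve to a subinterval is to reparametrise that part affinely by $[0,1]$.

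\subsection{Cross-sections}

For a small neighbourhood $O_j$ of $D_j$ and a small $\delta_0>0$, put
$$\Sigma_j^\ou=\{\zeta_{e_j}=H,\ y\in O_j,\ 0<x_i<2\delta_0\hbox{ for }i\in I_j\}.$$
The {\em global map} $\Psi_j$ follows the flow from $\Sigma_j^\ou$ to $\{\zeta_{e_j}=H-1\}$. Let $\Sigma_{j+1}^\ini$ be a slightly larger piece of this hypersurface than the image. Let the {\em zone} $Z_j$ be a small neighbourhood, in the original coordinates, of the closure of the set swept out while $H-2/3\le\zeta_{e_j}\le H-1/3$. These sets are fixed for all $F\in\cU_0$. The rest of the connection is counted as part of the next local map.

For $z\in\Sigma_j^\ini$ put $T(z)=w_{e_j}(z)$. A {\em $\delta$-visit} from $z$ is an initial segment of its trajectory that does not go beyond $\Sigma_j^\ou$ and on which all transverse $x_i$ are at most $\delta$. It is {\em complete} if it ends on $\Sigma_j^\ou$.

Choose first the $O_j$, and then $\delta_0$ and $\cU_0$, sufficiently small. For large $T(z)$ we then have:
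\begin{itemize}
\item[(V1)] Unless a transverse coordinate first reaches $\delta_0$, the trajectory of $z$ enters $B_j$ in bounded time and stays there until it reaches $\Sigma_j^\ou$. This takes a time between $T(z)/C$ and $CT(z)$, and the final $y$ lies in a fixed compact subset of $O_j$. No $\delta_0$-visit meets a zone.
\item[(V2)] For each $\delta>0$, and all sufficiently small neighbourhoods of the $D_j$, there is $\delta'>0$ with the following property. A trajectory that leaves $\Sigma_{j-1}^\ou$ from the neighbourhood of $D_{j-1}$ with large depths, and makes a complete $\delta'$-visit, stays $\delta$-close to $X$ and ends in the neighbourhood of $D_j$.
\item[(V3)] The distance to $X$ is at least $\min\{x_i,1/C\}$, in $B_j$ if $i$ is transverse, and on $\Sigma_j^\ou$ if $i\in I_j$.
\end{itemize}
Indeed, the closure of $\Sigma_j^\ini$ meets the face of $\kappa_{j-1}$ in a compact subset of the basin of $\Lambda_j$. Inside $B_j$ the behaviour is given by the monotonicity of the $\zeta_i$. Now take points on visits whose transverse coordinates tend to zero, at times tending to infinity. Any limit point has $x_i=0$ for $i\in I_j$, and its backward trajectory lies in $B_j$. So it belongs to $\Lambda_j\cup\kappa_j$, and a limit of exit points belongs to $D_j$. The compact piece of $\kappa_j$ around which $Z_j$ is built is disjoint from the boxes, from the later part of $\kappa_j$, and from the other connections. This gives (V1) and (V2). Property (V3) follows from the choice of the boxes.

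\subsection{Local maps}

For a complete visit of duration $t$ and a vector $v$ tangent to $\Sigma_j^\ini$, write $v_\tau=D\Phi_\tau v$. The {\em exit vector} $v^\ou$ is the projection of $v_t$ along $F$ to $\Sigma_j^\ou$, and $v_y^\ou$ is its $y$-component. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{cone}
If the boxes and $\cU_0$ are small, there are $\chi,C>0$ such that, for each complete $\delta_0$-visit of large duration $t$:
\begin{itemize}
\item[(i)] the map $v\mapsto v_t$ has norm at least $e^{\chi t}/C$;
\item[(ii)] if $|v_t|\ge e^{\chi t/2}|v|$, then $\max_{\tau\le t}|v_\tau|\le C|v_y^\ou|$.
\end{itemize}
\end{lemma}

A visit of duration $t$ from $z\in\Sigma_j^\ini$ is {\em $\theta$-typical} if
\begin{equation}\label{typ}
\left|\int_0^t\psi(\Phi_\tau z)\,d\tau-t\int\psi\,d\mu_j\right|\le\theta\,T(z)
\end{equation}
for every function $\psi$ with Lipschitz constant at most $1$.

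\begin{lemma}\label{ld}
For $F\in\cU_0$ and $\theta>0$ there are $\delta,c>0$ such that the following holds for large $T$. In any subset of $\Sigma_j^\ini$ of logarithmic diameter at most $1$ on which $T(z)\ge T$, the points having a $\delta$-visit that is not $\theta$-typical have measure at most $e^{-cT}$.
\end{lemma}

A curve $\gamma$ in $\Sigma_j^\ou$ is {\em $(r,a)$-regular} if $\|\gamma^{(l)}\|\le1$ for $1\le l\le r$, and the derivative of one of its $y$-coordinates has modulus at least $e^{-a}$ everywhere.

\begin{lemma}\label{regen}
Let $R>1$ and $0<\eta<1$. Let $r$, and then $T$, be sufficiently large. Let $g$ be a curve with $\|g^{(l)}\|\le T$ for $1\le l\le r$. Suppose that, for each $s$ in a set $G$, the trajectory of $g(s)$ ends a complete $\delta_0/2$-visit on $\Sigma_j^\ou$ at a time $t(s)\le RT$, and that $v=g'(s)$ satisfies
\begin{equation}\label{grow}
e^{T/R}\le\max_{\tau\le t(s)}|v_\tau|\le R|v_y^\ou|.
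\end{equation}
Then, apart from a set of measure $e^{-\eta T/7}$, the set $G$ is covered by disjoint dyadic intervals of length at most $e^{-T/R}$ with two properties. The trajectories from each interval stay within logarithmic distance $e^{-\eta T/3}$ of the trajectory of one of its points $s\in G$, up to time $t(s)$. They then cross $\Sigma_j^\ou$ in a curve that is $(r,\eta T)$-regular after rescaling.
\end{lemma}

\proof
Put $\beta=\eta/6$. Divide $G$ into $O(T^2)$ classes according to $n=\lfloor t(s)\rfloor$ and $b=\lceil\log_2\max|v_\tau|\rceil$. Fix a class, and rescale $g$ to a dyadic interval of length $2^{-b}$. Now $\|g^{(l)}\|\le1$. Points of the class satisfy $|(\Phi_\tau g)'|\le1$ for $\tau\le n$, and $|v_y^\ou|\ge1/(2R)$.

Lemma~\ref{yom} covers these points by at most $e^{\beta T}$ intervals. Discard the points within $e^{-2\beta T}$ of an endpoint, which have measure at most $4e^{-\beta T}$. On the $e^{-2\beta T}$-neighbourhood of a remaining point $s$ we have
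$$|(\Phi_\tau g)^{(l)}|\le Ce^{2l\beta T},\qquad 1\le l\le r,\quad \tau\le n+1.$$
Rescale again, to a dyadic interval containing $s$ of length between $e^{-5\beta T}$ and $2e^{-5\beta T}$. The bounds become $Ce^{-3l\beta T}$. The exit curve satisfies the same bounds, since projection to the section along the flow has bounded derivatives. One of its $y$-coordinates has derivative of modulus at least $e^{-5\beta T}/C$ at $s$, while its second derivative is at most $Ce^{-6\beta T}$. So the exit curve is $(r,\eta T)$-regular.

The total measure discarded is $O(T^2e^{-\beta T})$. Among all the dyadic intervals obtained, keep the maximal ones.
\qed

\subsection{Global maps}

Fix $\theta$ and $\delta_1$. A pair $(z,v)$, with $v$ tangent to $\Sigma_j^\ini$ at $z$, is {\em bad} if either
\begin{itemize}
\item some $\delta_1$-visit from $z$ is not $\theta$-typical, or
\item $z$ has a complete $\delta_1$-visit, of duration $t$, with $|v_t|<e^{\chi t/2}|v|$.
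\end{itemize}
Otherwise it is {\em good}. It is {\em nearly bad} if one of these holds with $2\delta_1$, $\theta/2$ and $2e^{\chi t/2}$ in place of $\delta_1$, $\theta$ and $e^{\chi t/2}$.

Given $R,r,\eta$, let $\cG_j(T)$ be the set of all curves $g$ in $\Sigma_j^\ini$ such that:
\begin{itemize}
\item[(a)] $\|g^{(l)}\|\le e^{-lT/R}$ for $1\le l\le r$;
\item[(b)] each $g(s)$ has a complete $\delta_0$-visit, and $T/R\le T(g(s))\le RT$;
\item[(c)] the exit curve $\gamma$ is $(r,\eta T)$-regular, and along it $w_i\ge T/R$ for $i\in I_j$ and $w_{e_{j+1}}\le RT$.
\end{itemize}
The {\em next pair} of $g$ at $s$ is $(\Psi_j\gamma(s),(\Psi_j\gamma)'(s))$.

\begin{lemma}\label{hash}
Almost every $F\in\cU_0$ has the following property. For all $\theta>0$ and $R>1$ there are $\delta_1\in(0,\delta_0/2)$, $r$ and $\eta>0$ such that, for every large integer $T$, every $j$ and every $g\in\cG_j(T)$, the set of $s$ at which the next pair is bad has measure at most $e^{-\eta T}$.
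\end{lemma}

The property is preserved if $r$ is increased or $\eta$ is decreased.

\proof
Fix $j$ and rational $\theta,R,\delta_1,c$. Consider only those $F$ for which Lemma~\ref{ld} holds at every node with the constants $\theta/2$, $2\delta_1$ and $c$. For given $\theta$, countably many choices of $\delta_1,c$ cover $\cU_0$.

By Lemma~\ref{cone}(i), at a given $z$ the vectors with $|v_t|<2e^{\chi t/2}|v|$ form a proportion $O(e^{-\chi t/2})$ of a ball. Together with Lemma~\ref{ld} this gives $c'>0$ such that, for large $T$,
\begin{equation}\label{nb}
\hbox{the nearly bad pairs have measure at most }e^{-c'T}
\end{equation}
in any region of bounded diameter where $|v|\le C$ and $T(z)\ge T/(2R)$.

\medskip\noindent{\em Reduction to finitely many curves.}
In this step we compare points in the original coordinates and vectors in the logarithmic ones. The flow, the variational equation and the projections to the sections are smooth in these variables, up to the boundary of the orthant. The two visits involved last at most $CRT$, and the vector of a next pair has length at least $e^{-T}/C$ if $\eta\le1$. Gronwall's inequality therefore gives $L=L(R)$ with the following property. Suppose that $g,\tilde g\in\cG_j(T)$ and their first derivatives differ by at most $e^{-LT}$. Then, wherever the next pair of $g$ is bad, that of $\tilde g$ is nearly bad.

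Fix $r>2LR$. By (a) and Taylor's formula, two curves are this close as soon as their initial points, and their derivatives of order less than $r$ at $0$, differ by at most $e^{-2LT}$. These data lie in a bounded subset of $\R^{dr}$. Hence it suffices to bound the nearly bad sets for a subfamily $\cG'\subset\cG_j(T)$ with
\begin{equation}\label{net}
\#\cG'\le e^{AT},\qquad A=3Ldr.
\end{equation}
Neither $A$ nor $c'$ depends on $\eta$. Fix an integer $K$ with $Kc'\ge A+3$.

\medskip\noindent{\em The perturbations.}
Let $F^1\in\cU_0$. Between $\Sigma_j^\ou$ and $\Sigma_{j+1}^\ini$ use $\tau=H-\zeta_{e_j}$ as a coordinate, and extend the coordinates $(y,w)$ of $\Sigma_j^\ou$ to be constant along the flow of $F^1$. For a polynomial $P(y)$ of degree at most $2K-1$, with values in $\R^{d-1}$, put
$$V_P=(F^1\tau)\,\varphi(\tau)\,P(y)\cdot\partial_{(y,w)}.$$
Here $\varphi$ is smooth, is supported in $(1/3,2/3)$ and has integral $1$. We multiply $V_P$ by a cut-off, equal to $1$ near the trajectories from $\Sigma_j^\ou$, so that its support lies in $Z_j$. Since $\partial_{w_i}=-x_i\partial_{x_i}$, the field $V_P$ has the form (\ref{sys}). In the equivariant case we take an even cut-off and extend by symmetry.

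By (V1), adding $V_P$ to $F$ changes no visit and no natural measure. Thus {\em the family $\cG'$ and the set of nearly bad pairs do not depend on $P$}. Only the global map changes. It has the form
$$\Psi_P(y,w)=(y,w)+h(P;y,x),$$
where $h$ is smooth up to $x=(x_i)_{i\in I_j}=0$ and depends continuously on $F$. For $F=F^1$ and $P=0$, the derivative $\partial_Ph$ sends a polynomial $\dot P$ to the function $\dot P(y)$. Hence the operator
$${\cal A}:\dot P\mapsto\partial_Ph(P;\cdot,0)\dot P$$
is as close as we wish to the inclusion of the polynomials in $C^{2K}$. This holds for $F$ in a neighbourhood $\cU$ of $F^1$ and $P$ in a small ball $\cal P$.

\medskip\noindent{\em Independence at $K$ points.}
Let $g\in\cG'$, and let $s_1,\dots,s_K$ have mutual distances at least $e^{-2\eta T}$. Put $z_i=\gamma(s_i)$ and $v_i=\gamma'(s_i)$, with $y$-components $y_i$ and $v_{i,y}$. Define
$$\Theta(P)=\big(\Psi_P(z_i),\,D\Psi_P(z_i)v_i\big)_{i=1}^K.$$
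Below, $C_K$ denotes exponents that depend only on $K$ and $d$.

By regularity, in one $y$-coordinate the $y_i$ are $e^{-3\eta T}$-separated and the $v_i$ have components of modulus at least $e^{-\eta T}$. Hermite interpolation in this variable shows that the map
$${\rm ev}:\dot P\mapsto\big(\dot P(y_i),\,D\dot P(y_i)v_{i,y}\big)_{i=1}^K$$
has a right inverse of norm at most $e^{C_K\eta T}$.

To pass to ${\rm ev}\circ{\cal A}$ we use Kergin interpolation \cite{Mi} at the points $y_1,y_1,\dots,y_K,y_K$. This is a linear projection $\Pi$ of $C^{2K}$ onto the polynomials of degree at most $2K-1$, and it preserves values and first derivatives at the $y_i$. It is given by integrals of derivatives over simplices. Its norm is therefore bounded uniformly for points in a bounded set, however close together they are. We extend $({\cal A}-{\rm id})\dot P$ to all $y$ by a fixed cut-off. Then $\|\Pi{\cal A}-{\rm id}\|\le1/2$ if $\cU$ and $\cal P$ are small, and ${\rm ev}\circ{\cal A}={\rm ev}\circ\Pi{\cal A}$.

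By (c), $D\Theta(P)={\rm ev}\circ{\cal A}+O(e^{-T/R})$. So, for small $\eta$, the derivative $D\Theta(P)$ has a right inverse of norm at most $\Gamma=4e^{C_K\eta T}$ throughout $\cal P$. The second derivatives of $\Theta$ are bounded.

Cover $\cal P$ by $O(\Gamma^{\dim{\cal P}})$ balls of radius $1/(C\Gamma)$. On each ball, complete $\Theta$ by the orthogonal projection to the kernel of $D\Theta$ at the centre. The resulting map is injective, and its Jacobian is at least $(2\Gamma)^{-\dim{\cal P}}$. With (\ref{nb}) we obtain
\begin{equation}\label{ind}
{\rm Leb}\{P\in{\cal P}:\hbox{ all $K$ next pairs are nearly bad}\}\le e^{(C_K\eta-Kc')T}.
\end{equation}

\medskip\noindent{\em The moment estimate.}
Suppose that, for some $P$, the set of $s$ with a nearly bad next pair has measure greater than $e^{-\eta T}$. Then the $e^{-2\eta T}$-separated $K$-tuples in this set have measure at least $(e^{-\eta T}/2)^K$. By (\ref{ind}) and Fubini's theorem, such $P$ have measure at most
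$$2^Ke^{((K+C_K)\eta-Kc')T}\le e^{-(A+1)T},$$
provided $(K+C_K)\eta<1$. By (\ref{net}), the sum of these bounds over $g\in\cG'$ and over $T$ is finite. The Borel--Cantelli lemma gives the assertion for $F+V_P$, for almost every $P\in\cal P$.

Consider the set of $F\in\cU$, subject to our initial restriction, for which the assertion fails with these $r$ and $\eta$. We have shown that it is null near each of its points in any translate of the subspace $\{V_P\}$. It is defined by Borel conditions, countable quantifiers and an existential quantifier over $g\in C^r$. (The measure $\mu_j$ is a Borel function of $F$, being a limit of time averages of Lebesgue measure.) So this set is analytic, hence universally measurable, and thus negligible. Countably many sets $\cU$ cover $\cU_0$.
\qed

\begin{remark}\rm
Suppose that a further finite group permutes the $x_i$, acts linearly on $u$, preserves $X$ and permutes its nodes freely. Then the lemma, and with it all our results, holds in the space of fields having this symmetry too. One chooses symmetric zones and symmetrises $V_P$. The added terms are supported in the other zones, and do not affect the proof.
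\end{remark}

\subsection{Successive visits}

From now on $F$ has the property in Lemma~\ref{hash}. For a trajectory starting on an outgoing section, let $w^n$ be its vector of depths on the outgoing section reached after $n$ visits. Let $T_n$ be the component of $w^n$ that is expanding at the next node. We use the conditions
\begin{equation}\label{bal}
T_n\ge\bar T,\qquad \min_iw_i^n\ge T_n/R,\qquad 1/R\le T_n/T_{n-1}\le R,
\end{equation}
the last being omitted for $n=0$.

\begin{lemma}\label{iter}
For $\theta>0$ and $R>1$ there are $\delta_1,r,\eta,\sigma,C$ such that the following holds for all large $\bar T$. Let $\gamma$ be a curve in an outgoing section with $\|\gamma^{(l)}\|\le1$ for $1\le l\le r$, and $|\gamma'|\ge e^{-\eta T_0}$. Carry $\gamma'(s)$ along by the derivatives of the local and global maps.

Let $G_n$ be the set of $s$ whose first $n$ visits are complete $\delta_1$-visits with good entry pairs, and which satisfy (\ref{bal}) at steps $0,\dots,n$. Then the set of $s$ that lie in some $G_n$ with $n\ge1$, and have a bad $(n+1)$-th entry pair, has measure at most
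\begin{equation}\label{sum}
C\sup_{n\ge0}\ \sup_{s\in G_n}\ \sum_{l=0}^ne^{-\sigma T_l(s)}.
\end{equation}
\end{lemma}

\proof
By (V1) and Lemma~\ref{cone}(ii), there is $R_1>1$ with the following property. If a good pair has a complete $\delta_1$-visit, with $T(z)=T+O(1)$ and $|v|\ge e^{-T/R_1}/C$, then the visit lasts at most $R_1T$ and (\ref{grow}) holds with $R_1$. Take $\delta_1,r,\eta$ from Lemma~\ref{hash} for $\theta$ and $R'=2RR_1$. We may assume that $\eta<1/R_1$, and that $r$ is large enough for Lemma~\ref{regen} with $R_1$ and $\eta/(2R)$.

We construct nested families of disjoint intervals, each interval of level $n$ meeting $G_n$. Level $0$ consists of $[0,1]$. Given an interval of level $n-1$, apply the global map to its rescaled exit curve, which at level $0$ is $\gamma$. Apply Lemma~\ref{regen} to the resulting curve and to the points of $G_n$ on it, with $T=T_{n-1}+O(1)$. This gives the intervals of level $n$. The points of $G_n$ left uncovered form a proportion at most $Ce^{-\sigma T_{n-1}}$ of the parent interval, where $\sigma=\eta/(14R)$.

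Consider a new interval, and put $T=\lfloor T_n(s)\rfloor$ for one of its points $s\in G_n$. By (\ref{bal}) and Lemma~\ref{regen}, the entry curve rescaled to this interval belongs to the class $\cG_j(T)$ defined with $R',r,\eta$. In particular its exit curve is $(r,\eta T)$-regular, so the construction continues. By Lemma~\ref{hash}, the points with a bad next pair form a proportion at most $e^{-\eta T}$ of the interval.

Thus each interval of level $n$ accounts for a loss of at most $Ce^{-\sigma T_n}$ times its length. The value of $T_n$ varies by $O(1)$ on it. Any chain of nested intervals of levels $0,\dots,n$ has a common point in $G_n$. Summing along chains and integrating over $[0,1]$ gives (\ref{sum}).
\qed

\subsection{The cycle}

\noindent{\em Proof of Theorem~\ref{main}.}
We first relate typical visits to the matrices. Since $\dot w_i=-f_i$, a $\theta$-typical visit of duration $t$ to $\Lambda_j$ satisfies
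\begin{equation}\label{lin}
|w_i(t)-w_i(0)+\lambda_{ji}t|\le C\theta\,T(z),\qquad i\notin S_j.
\end{equation}
Here and in (\ref{rec}), $C$ does not depend on $\theta$. If the $(n+1)$-th visit is typical and complete, and $T_n$ is large, then the case $i=e_j$ determines $t$, and
\begin{equation}\label{rec}
|w^{n+1}-M_{n+1}w^n|\le C\theta\,T_n.
\end{equation}
Conversely, suppose that all $\delta_1$-visits from the entry point are typical, and that all components of $w^n$ and $M_{n+1}w^n$ are at least $T_n/R$. If $\theta$ is small in terms of $R$, then (\ref{lin}) keeps the transverse depths above $T_n/(2R)$. So no transverse coordinate reaches $\delta_1$, and the visit is complete.

Next we study sequences satisfying (\ref{rec}). Let $w$ be admissible. If $\rho>1$, then $\rho$ is the simple dominant eigenvalue of $M$, and $\rho^{-l}w^{(lm)}$ tends to an eigenvector whose images at all nodes are positive. If $\rho<1$, the same is true for $\hat M$ and the components in $\cE$. Choose a narrow closed cone about this eigenvector that is mapped into its own interior. Choose $n_0$ large, then $\theta$ small and $\cW$ narrow.

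A sequence that starts in $\cW$ and satisfies (\ref{rec}) stays close to a multiple of $w^{(n)}$ for $n_0$ turns. Afterwards it lies in the cone at the end of every turn. At each of these turns its coefficient along the eigenvector is multiplied by $\rho+O(\theta)$. When $\rho<1$, the components outside $\cE$ change after the first $n_0$ turns by at most $C\sum_{n\ge n_0m}T_n$. This is less than half their size if $n_0$ is large.

Hence there is $R$, independent of small $\theta$, such that all these sequences satisfy the last two conditions in (\ref{bal}), and $M_{n+1}w^n\ge T_n/R$. Moreover, for some $q>1$,
\begin{equation}\label{geo}
T_{n+l}\ge q^lT_n/C\quad\hbox{if }\rho>1,\qquad T_{n+l}\le Cq^{-l}T_n\quad\hbox{if }\rho<1.
\end{equation}
In case (iii), continuity gives the corresponding bounds for the finitely many steps at which the $w^{(l)}$ are positive.

Now consider a cell at a large $w'\in\cW$. By covering or exhausting $O$ with cubes, we may treat one cube at a time. By Lemma~\ref{ld}, the first visit is typical outside an exponentially small proportion of the cell. If it is also complete, Lemma~\ref{cone}(i) shows that at least one of the $d-1$ coordinate directions gives a good entry pair. For each coordinate direction, foliate the cell by segments and apply Lemma~\ref{iter} to them. We conclude that each point has typical visits for as long as the earlier ones are complete and (\ref{bal}) holds, apart from a proportion
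\begin{equation}\label{exc}
e^{-c|w'|}+C\sup\sum_le^{-\sigma T_l}.
\end{equation}
The supremum is over the finite sequences that start in the cell and satisfy (\ref{bal}) and (\ref{rec}).

(i) Fix a large $\bar T$. By (\ref{geo}), the quantity (\ref{exc}) is exponentially small in $|w'|$. All other points make infinitely many complete visits, and their transverse depths exceed $T_n/(2R)\to\infty$. By (V2), they stay $\delta$-close to $X$ and converge to it.

(ii) Take $\bar T=\ln(1/\delta)$. By (\ref{geo}), a sum in (\ref{exc}) is at most $Ce^{-\sigma\bar T}=C\delta^\sigma$. All other points follow (\ref{rec}) until $T_n<\bar T$. At that moment $x_{e_{n+1}}>\delta$ on an outgoing section. By (V3), these points are not in $\cB_\delta(X)$.

(iii) The $n$-th visit cannot be both typical and complete after $n-1$ typical visits, since (\ref{rec}) would give a negative depth on an outgoing section. So the sums in (\ref{exc}) have at most $n$ terms, and (\ref{exc}) is exponentially small. For all other points a transverse coordinate reaches $\delta_1$ during the $n$-th visit. By (V3), these points are not in $\cB_\delta(X)$ for small $\delta$.
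\qed

\medskip\noindent{\em Proof of Theorem~\ref{stat}.}
Each non-exceptional point in (i) belongs to $G_\infty=\bigcap G_n$ for one of the coordinate segments through it. Fix such a segment, and $0<\theta'<\theta$. We show that for almost every $s\in G_\infty$ all late visits are $\theta'$-typical.

Let $v^n$ be the derivative of the $n$-th exit point with respect to $s\in G_\infty$. By Lemma~\ref{cone}(ii), $|v^n|\ge e^{T_{n-1}/C}|v^{n-1}|$. During the $n$-th visit, the derivative of the flow with respect to $s$ differs from the transported entry vector by a multiple of $F$. The factor is the derivative of the entry time, which is at most $C\sum_{l<n}|v^l|\le C|v^{n-1}|$. By (\ref{geo}), the first $n$ visits take a total time at most $CT_n$. Thus (\ref{grow}) holds for the whole trajectory up to the $n$-th exit, with $T=\lfloor T_n\rfloor$ and a constant independent of $n$.

For large $n$ and each integer $T$, apply Lemma~\ref{regen} to the segment and to the points of $G_\infty$ with $\lfloor T_n\rfloor=T$. This gives exit curves as regular as Lemma~\ref{iter} requires for $\theta'$. Apply that lemma to them. Its proof uses only completeness and expansion for the first visit, and points of $G_\infty$ have both. So we may ask that visit to be merely $\theta$-typical, which still gives (\ref{geo}).

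It follows that the points of $G_\infty$ having a visit after the $(n+1)$-th that is not $\theta'$-typical have measure at most $C\sum_{T\ge q^n/C}e^{-\sigma'T}$, for some $\sigma'>0$. This tends to zero as $n\to\infty$, which proves the claim.

Let $\theta'\to0$ along a sequence. Then (\ref{typ}) gives the convergence to $\mu_j$. The errors in (\ref{rec}) are now $o(T_n)$, so the direction of $w^{lm}$ tends to that of the dominant eigenvector, and $T_{n+m}/T_n\to\rho$. Finally, (\ref{lin}) gives $t_{n+1}=T_n/\lambda_{je_j}+o(T_n)$ for $j\equiv n+1$.
\qed

\section{Case study: a cycle with phase resetting}\label{case}

We now show that chaotic cycles exist, and that the exceptional set in Corollary~\ref{cor} is not empty. The mechanism is a form of the phase resetting described in \cite{AFRS}.

Let $N$ be a closed orientable $3$-manifold with a transitive Anosov flow. Embed it in $\R^{10}$, with tubular neighbourhood $N\times\R^7$ and normal coordinate $\xi$. Let $A$ be a vector field that, for $|\xi|\le2$, is the product of the Anosov field and $\dot\xi=-b\xi$, with $b$ large. Fix a periodic point $q\in N$. Let $c:\R^{10}\to[1/2,3]$ be smooth and independent of $\xi$ for $|\xi|\le2$. We choose $c$ equal to $1/2$ near the orbit of $q$, with mean $2$ for the natural measure. With indices modulo $3$, consider
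\begin{equation}\label{ex}
\dot u=A(u),\qquad \dot x_i=x_i\Big(1-\sum_lx_l+a_i-\sum_lx_la_l\Big),
\end{equation}
where $a_i=x_{i-1}-c(u)x_{i+1}$.

The simplex $\sum x_l=1$ is invariant and attracting. On its edge from the $j$-th to the $(j+1)$-th vertex, $\tau=\ln(x_{j+1}/x_j)$ satisfies $\dot\tau=x_j+cx_{j+1}>0$. The product of $N$ with the boundary of the simplex is therefore a chaotic cycle. At each node the expanding rate is $1$ and the contracting rate is $-c(u)$, so $\rho=8$. The periodic orbit gives the value $1/8$ instead, so criteria that use all invariant measures are inconclusive.

Any two embeddings of $N$ in $\R^{10}$ are ambient isotopic. Hence there is a compactly supported isotopy that carries $N$ into $\{q\}\times\{|\xi|<1\}$. Let it be generated by fields $Y_\tau$ that vanish for $|\tau|\ge1$. Near the middle of each edge, replace the first equation in (\ref{ex}) by
$$\dot u=\alpha(\tau)A(u)+\dot\tau\,Y_\tau(u),$$
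where $0\le\alpha\le1$, $\alpha=0$ for $|\tau|\le1$ and $\alpha=1$ for $|\tau|\ge2$. The new system has a chaotic cycle with the same nodes and exponents.

\begin{theorem}
This cycle has $\rho=8$ and is completely unstable. For almost every sufficiently close vector field, its continuation is e.a.s.\ along every connection.
\end{theorem}

\proof
Suppose that a trajectory in the open orthant stays $\delta$-close to the cycle. Let $t_n$ be the times between its consecutive crossings of the sets $\tau=0$. Then $t_n\ge\ln(1/\delta)-O(1)$. The deviations of $x$ from a vertex are integrable over a passage, so
$$t_{n+1}=\int_{n\hbox{\scriptsize-th passage}}c(u)\,dt+O(1)\le3t_n+O(1).$$
At the end of the $n$-th passage, before the isotopy acts, $|\xi|\le Ce^{-bt_n}$. After it acts, the $N$-coordinate is within $Ce^{-bt_n}$ of $q$. If $b$ exceeds three times the Lipschitz rate of the Anosov flow, the next passage stays where $c=1/2$, except for a bounded time. Thus $t_{n+2}=t_{n+1}/2+O(1)$. For small $\delta$ this contradicts the lower bound on $t_n$. The second assertion is Corollary~\ref{cor}(i).
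\qed

If instead $c=2$ near the periodic orbit and $c$ has mean $3/4$, the same computation gives $t_{n+2}=2t_{n+1}+O(1)$. The cycle then attracts every thin collar, although $\rho<1$.

\section{Conclusion}

For almost every system (\ref{sys}), a cycle between chaotic hyperbolic attractors attracts or repels most nearby points according to the transition matrices of its natural exponents. The other invariant measures on the nodes can take over only for exceptional global maps.

Several questions remain. For $\rho<1$ we show that the basin has vanishing density, not that it has measure zero. The resonant case $\rho=1$ is not treated. Lemma~\ref{hash} needs every node to spread curves out, so it does not cover cycles that also contain equilibria, such as the one in \cite{AR}. For Lorenz attractors one would need versions of Lemmas~\ref{cone}--\ref{regen} that allow for passages near the singularity.

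\appendix
\section{Lemmas in the proof of Theorem~\ref{main}}\label{app}

\noindent{\em Proof of Lemma~\ref{cone}.}
Extend the splitting $E^u\oplus(E^s\oplus\R F)$ continuously to $U_j$. Write a tangent vector as $(v^u,v^{cs},v^w)$, where $v^w$ collects the depths with $i\notin S_j$.

In the limit at $\Lambda_j$, the variational equation is triangular, since $\partial_{w_i}=-x_i\partial_{x_i}$. Over a time $N_0$, the component $v^u$ expands exponentially, and $v^{cs}$ grows by a factor bounded independently of $N_0$. The component $v^w$ changes by at most $C(N_0)(|v^u|+|v^{cs}|)$. Put
$$n_1=|v^u|,\qquad n_2=|v^{cs}|+|v^w|/C(N_0).$$
There is $b\ge2$ such that, for large $N_0$ and small $B_j$ and $\cU_0$, every segment of duration $N_0$ in $B_j$ gives new values
$$n_1'\ge(b^3+1)n_1-n_2,\qquad n_2'\le b\max\{n_1,n_2\}.$$
Here we use that segments in a small box are uniformly close to segments in $\Lambda_j$.

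So the cone $\{n_2\le n_1\}$ is invariant, and its vectors grow at rate at least $\chi=3\ln b/N_0$. Vectors grow at rate at most $\chi/3$ for as long as they stay outside it. The vector $F$ stays bounded and is uniformly transverse to $\Sigma_j^\ini$, so (i) follows.

For (ii), count blocks of length $N_0$ backwards from the exit time. The vector must enter the cone. Before it does, its length is at most $Ce^{\chi t/3}|v|\le C|v_t|$. Afterwards it increases from block to block. Hence $\max|v_\tau|\le C|v_t^u|$. The exit vector is $v_t-aF$ with $|a|\le C|v_t|$, and the component $F^u$ tends to zero as the box shrinks. Thus $|v_y^\ou|\ge|v_t^u|/C$.
\qed

\medskip\noindent{\em Proof of Lemma~\ref{ld}.}
Visits last at most $CT(z)$. By the Arzel\`a--Ascoli theorem, it suffices to consider one function $\psi$ with $\int\psi\,d\mu_j=0$, and visits with $\int_0^t\psi>\theta T(z)/2$. Subtract a small positive constant from $\psi$. This gives a function $\omega$ with $\int\omega\,d\mu_j<0$, such that these visits have $\int_0^t\omega>0$ and $t\ge T/C$.

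For small $\lambda>0$, the pressure $\sup_\nu\big(h(\nu)+\int(\lambda\omega-J)d\nu\big)$ is negative. Otherwise the maximising measures would have $\int\omega\,d\nu\ge0$, and would converge to $\mu_j$ along a sequence $\lambda\to0$, by the facts in Section~\ref{back}. After scaling $\omega$, we may assume that $\omega-J$ has pressure $-4c_1<0$.

Fix a small $a>0$. For a large multiple $N$ of $N_0$, a maximal $(N,a)$-separated set $Y\subset\Lambda_j$ satisfies
\begin{equation}\label{pres}
\sum_{y\in Y}\exp\int_0^N(\omega-J)(\Phi_\tau y)\,d\tau\le e^{-3c_1N}.
\end{equation}
Choose a smaller box $B'\subset B_j$ in which every segment of duration $N$ is very close to a segment in $\Lambda_j$. Such a segment is then within $2a$ of the trajectory of some $y\in Y$, which we call its label.

Consider a plane of dimension $\dim E^u$ in the cone of the preceding proof. It is a graph of bounded slope over $E^u$. Along a segment in $\Lambda_j$, its volume therefore grows by at least $C^{-1}\exp\int J$, with $C$ independent of $N$. Let ${\rm Jac}$ denote its volume growth along a segment in $B'$ with label $y$. If $a$, $N$ and $B'$ are chosen in this order, then
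\begin{equation}\label{jac}
\int_0^N\omega-\ln{\rm Jac}\le\int_0^N(\omega-J)(\Phi_\tau y)\,d\tau+c_1N.
\end{equation}

Let $\Delta$ be a small flat disc of that dimension, tangent to the cones. Consider the points of $\Delta$ that stay in $B'$ for a time $lN$ with a given sequence of labels. We claim that their image at time $lN$ has volume at most $C$.

Indeed, there is $a_0>0$, independent of $a$, with the following properties. On a disc of intrinsic radius $a_0$ tangent to the cones, intrinsic distances are at most $C$ times the distances between $y$-coordinates. The image of such a disc under $\Phi_{N_0}$ contains a disc of the same radius about the image of the centre. Two of our points have $y$-coordinates within $Ca$ of each other at all times. If their intrinsic distance is at most $Ca$ at one step, it is less than $a_0$ at the next, and so it is again at most $Ca$. By induction, the image lies in one disc of radius $a_0$. This proves the claim.

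Change variables, use (\ref{jac}), and sum over the labels using (\ref{pres}). The integral of $\exp\int_0^{lN}\omega$ over the points of $\Delta$ that stay in $B'$ for a time $lN$ is then at most $Ce^{-2c_1lN}$. Hence those with $\int_0^{lN}\omega\ge-C$ have measure at most $Ce^{-2c_1lN}$.

For small $\delta$ and large $T$, a $\delta$-visit lies in $B'$ except during initial and final intervals of bounded length. Thicken the given subset of $\Sigma_j^\ini$ along the flow, and move it forward for a bounded time. The relevant part is covered by boundedly many small parallelepipeds, each foliated by discs like $\Delta$. Fubini's theorem and summation over $l\ge T/C$ finish the proof.
\qed

\begin{lemma}\label{yom}
For $\alpha>0$ and every large $r$ there is $C$ with the following property. Let $g$ be a curve with $\|g^{(l)}\|\le1$ for $1\le l\le r$, and let $t\ge0$. Apart from finitely many points, the set
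$$W=\{s:\ |(\Phi_\tau g)'(s)|\le1\hbox{ for }0\le\tau\le t\}$$
is covered by at most $Ce^{\alpha t}$ intervals $I\subset[0,1]$, on each of which $|(\Phi_\tau g)^{(l)}|\le C|I|^{-l}$ for $1\le l\le r$ and $0\le\tau\le t+1$.
\end{lemma}

\proof
Let $L=\sup|DF|$, and take $r>2+2L/\alpha$. Choose a large time $N$, and then a small $a>0$. Call an interval {\em fine} at time $\tau$ if its length is at most $a$, and the derivatives of orders $1,\dots,r$ of $\Phi_\tau g$, rescaled to it, are at most $a$. At time $0$, the interval $[0,1]$ splits into $\lceil1/a\rceil$ fine intervals.

Let an interval be fine at time $\tau\le t-N$, and let $h$ be $\Phi_{\tau+N}g$ rescaled to it. By the chain rule,
$$\|h^{(r)}\|\le e^{LN}a+C(N,r)a^2\le2e^{LN}a.$$
Cut the interval into $\lceil(2e^{LN})^{1/r}\rceil$ equal parts. On each part, after rescaling, $\|h^{(r)}\|\le a$. So $h'$ is within $a$ of a polynomial $P$ of degree at most $r-2$.

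Points of $W$ satisfy $|h'|\le a$, so they lie in $\{|P|\le2a\}$. This set has at most $r$ components. On each non-degenerate component, after rescaling, $\|h'\|\le3a$ and $\|h^{(r)}\|\le a$. By interpolation, the intermediate derivatives are at most $C_ra$. A further subdivision into $\lceil C_r\rceil$ parts gives intervals that are fine at time $\tau+N$.

Each step multiplies the number of intervals by at most $C_r'e^{LN/r}$, which is at most $e^{\alpha N}$ for large $N$. The final intervals are fine at all multiples of $N$ up to $t$. The chain rule gives the bounds at the other times.
\qed

\end{document}
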